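# Optimal regularity of the uniformization of two-dimensional foliations on tori

Claude

*Autonomous unpublished manuscript*

## §1. Main results and history

Put $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, $n\ge3$. The translates of a plane $\Pi\subset\mathbb R^n$ through $0$ project to the leaves of a *linear foliation* $F$ on $\mathbb T^n$. Let $g$ be a continuous Riemannian metric on the torus. A positive function $\phi$, continuous along the leaves, is called *uniformizing* if the universal covering of every leaf, with the metric $\phi g$, is $C^1$-isometric to the Euclidean plane. On each leaf this determines $\phi$ up to a constant factor.

É. Ghys [1] asked whether these factors can be chosen so that $\phi$ is continuous, or smooth, on the whole torus. A. Glutsyuk [2, Theorem 1] proved that a $C^\infty$ (analytic) metric always has a $C^\infty$ (analytic) uniformizing function. We find the exact regularity of $\phi$ for metrics of finite regularity. In dimension three we also treat foliations that are not linear.

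**Definition 1.** A *modulus* is a continuous concave nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $\omega(1)=1$. The class $C^{k,\omega}$ consists of the $C^k$ functions whose $k$-th derivatives have modulus of continuity $O(\omega)$. We call $\omega$ *Dini* if $\int_0^1\omega(s)\,ds/s<\infty$, and then put
$$\widehat\omega(t)=\int_0^t\frac{\omega(s)}s\,ds+\omega(t)\log\frac1t,\qquad 0<t\le1 .$$

**Theorem 1.** *Let $F$ be any linear foliation, $k\ge0$, and $\omega$ a Dini modulus. Every metric $g\in C^{k,\omega}$ has a uniformizing function $\phi\in C^{k,\widehat\omega}$. The $C^{k,\widehat\omega}$ norm of $\log\phi$ is bounded in terms of $n,k,\omega$, the norm of $g$ and a lower bound for its eigenvalues, independently of $F$.*

**Addendum.** *The same holds for linear foliations on $\mathbb T^n\times\mathbb R$ and uniformly positive metrics with finite $C^{k,\omega}$ norm. If $g$ is $C^\infty$ (analytic) on $\mathbb T^n$, then so is $\phi$.*

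Theorem 1 and the Addendum are proved in Section 2.

**Example 1.** If $g\in C^{k,\alpha}$, $0<\alpha\le1$, the $k$-th derivatives of $\phi$ have modulus $O(t^\alpha\log\frac1t)$. Only one logarithm is lost, whatever the dimension and the arithmetic of $\Pi$.

Neither the hypothesis nor the conclusion of Theorem 1 can be improved. We call a metric *leafwise smooth* if all its derivatives along the leaves exist and are continuous on the torus.

**Theorem 2.**

1) *For every $F$, $k$ and $\omega$ there is a metric $g\in C^{k,\omega}$ with the following property. If $\omega$ is not Dini, no uniformizing function is $C^k$. If $\omega$ is Dini, no uniformizing function belongs to a class $C^{k,\omega'}$ with $\liminf_{t\to0}\omega'(t)/\widehat\omega(t)=0$.*

2) *All leafwise smooth metrics have continuous uniformizing functions if and only if the leaves of $F$ are not planes.*

3) *Suppose that $\operatorname{dist}(N,\Pi)\ge c|N|^{-s}$ for some $c>0$, $s\ge1$ and all $N\in\mathbb Z^n\setminus0$; this holds for almost every $\Pi$. For every non-Dini $\omega$ there is a leafwise smooth metric in $C^{0,\omega}$ with no continuous uniformizing function.*

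*In the counterexamples of 2) and 3), $\log\phi$ is unbounded on a single leaf.*

Theorem 2 is proved in Section 3.

Ghys also asked whether linearity can be replaced by the existence of one smooth metric that is flat along the leaves (see [2, §1]). Glutsyuk [3] showed that it cannot, even for suspensions over $\mathbb T^2$. In dimension 3 the function $\phi$ may fail to be differentiable, and in dimension 4 it may be unbounded. We settle boundedness and continuity for suspensions in dimension 3.

**Theorem 3.** *Let $F$ be a $C^2$ foliation on $\mathbb T^3=\mathbb T^2\times S^1$ transverse to the circles, and let $g$ be a Hölder metric.*

1) *There is a Borel uniformizing function bounded away from $0$ and $\infty$.*

2) *If $F$ has no compact leaves, there is a continuous uniformizing function.*

3) *There are a $C^\infty$ foliation of this kind with two compact leaves and an analytic metric that have no continuous uniformizing function.*

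Theorem 3 is proved in Section 4. We do not know the optimal regularity in its statement 2). Other 3-manifolds and the measurable case of [2, Theorem 1] are not treated here.

Ghys [1] proved smoothness of $\phi$ on $\mathbb T^3$ under an arithmetic hypothesis. The proof in [2] passes through Sobolev embedding, so in finite smoothness it loses a number of derivatives that grows with $n$. The case of $\mathbb T^2\times\mathbb R$ was obtained in [3] for complex structures $C^3$-close to the standard one; the Addendum removes this restriction. The role of Dini's condition for local isothermal coordinates is classical [7]. For hyperbolic leaves, leafwise smoothness suffices for continuity by Candel's theorem [6], in contrast with Theorem 2. A related problem on solenoids is studied in [11].

The closest recent work is that of Niu, Wang, Xu and Zhuge [4]. They prove uniform Lipschitz estimates and boundedness of corrector gradients for elliptic equations with Hölder quasiperiodic coefficients and arbitrary frequencies, in every dimension. For linear foliations and Hölder metrics this gives an upper bound for $\phi$. Their main theorems do not cover Dini coefficients, regularity transverse to the leaves, or nonlinear foliations. Their proof counts occupied dyadic frequency bands, and our Lemma 4 is a counterpart of this count for return times. Approximation by periodic coefficients at a given scale is used by Niu and Zhuge [5]. For homogenization of quasiconformal maps see [12, 13].

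## §2. Linear foliations. Proof of Theorem 1

### 2.1. Scheme of the proof

Identify $\Pi$ isometrically with $\mathbb C$, with coordinate $z$. Along the leaves,
$$g=\lambda\,|dz+\mu\,d\bar z|^2,\qquad \lambda>0,\quad |\mu|\le\kappa<1,$$
where $\lambda$ and $\mu$ are as regular as $g$.

For $\nu\in L^\infty(\mathbb C)$ with $\|\nu\|_\infty<1$, let $w^\nu$ be the quasiconformal homeomorphism of $\mathbb C$ that solves $w_{\bar z}=\nu w_z$ and fixes $0$ and $1$. We call such maps *normalized*. Every other homeomorphic solution is $aw^\nu+b$. If $\nu$ has a period $\tau\ne0$, then
$$w^\nu(z+\tau)=w^\nu(z)+w^\nu(\tau),\tag1$$
because $w^\nu$ conjugates the translation to a complex affine map without fixed points.

**Remark 1.** Let $\nu$ be the lift of $\mu$ to the universal covering of a leaf, and $w=w^\nu$. An orientation-preserving isometry of $\phi g$ onto $\mathbb C$ solves the same Beltrami equation. Hence a uniformizing function on the leaf exists exactly when $w$ is $C^1$ with $w_z\ne0$, and it equals $\mathrm{const}\cdot|w_z|^2/\lambda$. This expression descends to the leaf by (1).

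The function
$$B(\nu)=\log\frac2{w^\nu(2)},\qquad B(0)=0,$$
is holomorphic on the unit ball of $L^\infty$ [8]. Put
$$B_j(x)=B\big(\zeta\mapsto\mu(x+2^j\zeta)\big),\qquad \beta_j=\sup_x|B_j(x)|,\qquad j\in\mathbb Z .$$
We show that
$$\phi=\frac{|e^{\Phi}|^2}{\lambda|1+\mu|^2},\qquad \Phi=\sum_{j\in\mathbb Z}B_j,\tag2$$
is the required function. The terms $B_j$ need not decay at any prescribed rate, but few of them can be large.

Below, $C,c,\gamma$ are positive constants that may change from line to line. The exponent $\gamma\le1$ depends only on $\kappa$.

**Lemma 1.** *Let $|\mu(x)-\mu(x')|\le L\omega(|x-x'|)$. For each $m\ge1$ there is a set of at most $4nm$ integers, depending only on $F$ and $m$, outside which*
$$\beta_j\le C(1+L)\,\omega(2^{-\gamma m}).$$
*The $l$-th largest of the numbers $\beta_j$ is at most $C(1+L)\,\omega(2^{-cl})$. The constants depend only on $n$ and $\kappa$.*

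Lemma 1 is proved in Subsections 2.2 and 2.3. Theorem 1 is deduced from it in Subsection 2.4.

### 2.2. Nearly periodic Beltrami coefficients

Let $S$ denote spherical area and $D_K$ the disc $|z|<K$. We use the following standard facts for $\|\nu\|_\infty\le\kappa$; see [8, 9, 10].

- The maps $w^\nu$ form a compact family and are uniformly Hölder on bounded sets.
- $S(w^\nu(E))\le C\,S(E)^\gamma$ for measurable $E$.
- With $w=w^\nu$ and $P(u,v)=\dfrac{v(v-1)}{u(u-1)(u-v)}$,
$$\frac d{dt}\Big|_{t=0}w^{\nu+th}(\zeta)=-\frac1\pi\iint h\,w_z^2\,P(w(z),w(\zeta))\,dA(z).$$

**Lemma 2.** *Let $\|\nu\|_\infty\le\kappa$, $|\zeta|\le10$, and $|h|\le\delta$ outside a set $E$. The derivatives of $w^\nu(\zeta)$ and of $B(\nu)$ in the direction $h$ are at most $C(\delta+\|h\|_\infty S(E)^\gamma)$ in modulus.*

**Proof.** The quantity $|w_z|^2$ is at most $C$ times the Jacobian of $w$. So the first derivative is bounded by
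$$C\iint|h(w^{-1}(u))|\,|P(u,w(\zeta))|\,(1+|u|^2)^2\,dS(u).$$
For bounded $v$, the function $P(\cdot,v)$ is a sum of three simple fractions with bounded residues, and is $O(|u|^{-3})$ at infinity. Hence $|P|(1+|u|^2)^2$ is bounded in $L^{3/2}(dS)$. Hölder's inequality on $w(E)$ gives the estimate. The estimate for $B$ follows because $|w^\nu(2)|\ge c$. ∎

In particular, $B$ is bounded on each ball $\|\nu\|_\infty\le\kappa<1$. By Cauchy's inequalities, so is each of its derivatives.

**Lemma 3.** *Let $K\ge2$, $0<|\tau|\le1/K$, and let $v$ be a unit vector with $|v-\tau/|\tau||\le1/K$. Let $\|\nu\|_\infty,\|\nu'\|_\infty\le\kappa$. Suppose that $\nu'$ has period $\tau$, and that $|\nu-\nu'|\le\delta$ on $D_K$ outside a set of area at most $1/K$. Then*
$$|w^\nu(sv)-s\,w^\nu(v)|\le C(\delta+K^{-\gamma}),\qquad -3\le s\le3 .$$
*If $\tau>0$, then also $|B(\nu)|\le C(\delta+K^{-\gamma})$.*

**Proof.** Choose integers $l_1,l_s$ with $l_1\tau=v+O(1/K)$ and $l_s\tau=sv+O(1/K)$, taking $l_1|\tau|$ nearest to $1$. Then $l_s/l_1=s+O(1/K)$. By (1), $w^{\nu'}(l_s\tau)=(l_s/l_1)\,w^{\nu'}(l_1\tau)$. Hölder continuity now gives the first inequality for $\nu'$.

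Lemma 2, integrated along the segment from $\nu'$ to $\nu$, transfers this inequality to $\nu$. Here the exceptional set, together with $\mathbb C\setminus D_K$, has spherical area $O(1/K)$.

If $\tau>0$, apply the result to $t\nu$ and $t\nu'$, $0\le t\le1$. It gives $|w^{t\nu}(2)-2|\le C(\delta+K^{-\gamma})$. When the right side is at most $1$, the logarithm defining $B(\nu)$ is therefore the principal one. Otherwise we use the boundedness of $B$. ∎

### 2.3. Counting the scales. Proof of Lemma 1

Let $e\in\Pi$ be the vector $z=1$, and let $K=2^m$. Call an integer $j$ *$K$-good* if, for some $t\in[2^j/K^2,\,2^j/K]$, the vector $te$ is within $K^{-4}$ of $\mathbb Z^n$ in the maximum norm.

**Lemma 4.** *At most $4nm$ integers are not $K$-good.*

**Proof.** Divide the torus into $K^{4n}$ cubes $Q$ of side $K^{-4}$, and put
$$p(T)=\frac1T\,\sup_{x,Q}\ \operatorname{meas}\{t\in[0,T):\ x+te\in Q\}.$$
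Then $K^{-4n}\le p\le1$. Cutting a time interval in half gives $p(2T)\le p(T)$.

Suppose that $j$ is not good, and put $T=2^j/K$. Any two times in $[0,T)$ at which an orbit visits the same cube differ by less than $T/K$. All these visits therefore lie in one interval of length $T/K$, so $Tp(T)\le(T/K)\,p(T/K)$. That is,
$$p(2^{j-m})\le K^{-1}p(2^{j-2m}).$$
This can happen for at most $4n$ integers $j$ in each residue class modulo $m$. ∎

**Proof of Lemma 1.** Let $j$ be $K$-good, with corresponding time $t$. Put $\nu(\zeta)=\mu(x+2^j\zeta)$ and $\tau=2^{-j}t\in[K^{-2},K^{-1}]$. Let $\nu'$ be the $\tau$-periodic function equal to $\nu$ on the strip $0\le\operatorname{Re}\zeta<\tau$.

A point of $D_K$ is moved into the strip by a translation $l\tau$ with $|l|\le2K^3$. This displaces the corresponding point of the torus by $O(K^3K^{-4})$. Thus $|\nu-\nu'|\le CL\,\omega(1/K)$ on $D_K$.

Lemma 3 gives $\beta_j\le C(L\omega(2^{-m})+2^{-\gamma m})$. Since $\omega(t)\ge t$ on $[0,1]$, the first statement follows from Lemma 4. The second follows from the first and the boundedness of $B$. ∎

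### 2.4. Summation. Proof of Theorem 1

**The function (2) is uniformizing.** Since $\omega$ is Dini, Lemma 1 gives $\sum\beta_j<\infty$. Fix $x$, and put $\nu(z)=\mu(x+z)$, $w=w^\nu$ and
$$\Delta_j(z)=2^{-j}\big(w(z+2^j)-w(z)\big).$$
By the definition of $B$,
$$\Delta_j(z)=\Delta_{j+1}(z)\,e^{B_j(x+z)} .\tag3$$
Hence $\Delta_j$ has nonzero locally uniform limits $\Delta_{\pm\infty}$, and $\Delta_{-\infty}(z)=\Delta_{+\infty}(z)e^{\Phi(x+z)}$.

Equicontinuity of the normalized maps $w(2^j\zeta)/w(2^j)$ shows that
$$\Delta_j(z)/\Delta_j(0)\to1\qquad(j\to+\infty).\tag4$$
So $\Delta_{+\infty}$ is constant. On the other hand, $\Delta_{-\infty}$ is the distributional derivative $w_z+w_{\bar z}=(1+\nu)w_z$. Thus $w_z=\mathrm{const}\cdot e^\Phi/(1+\nu)$ and $w_{\bar z}=\nu w_z$ are continuous, and $w_z\neq0$. Remark 1 applies.

**Regularity.** The map $x\mapsto\mu(x+2^j\,\cdot)\in L^\infty(\mathbb C)$ is $C^{k,\omega}$, with norm bounded independently of $j$ and $F$. The derivatives of $B$ are bounded, so
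$$\|B_j\|_{C^{k,\omega}}\le C.\tag5$$
List the nonzero terms as $B_{j_1},B_{j_2},\dots$ in decreasing order of $\beta_j$. We claim that
$$\|B_{j_l}\|_{C^k}\le C\omega(2^{-cl}).\tag6$$
For $k=0$ this is Lemma 1. For $k\ge1$ the function $\mu$ is Lipschitz, so Lemma 1 gives $\beta_{j_l}\le C2^{-cl}$. By (5) and Taylor's formula on a ball of radius $r\le1$,
$$\|B_j\|_{C^k}\le C(r^{-k}\beta_j+\omega(r)).$$
The choice $r=2^{-cl/(k+1)}$ proves (6), with a smaller $c$.

Thus the series for $\Phi$ converges in $C^k$. For $|x-x'|=t\le1$, inequalities (5) and (6) give
$$|D^k\Phi(x)-D^k\Phi(x')|\le C\sum_{l\ge1}\omega\big(\min(t,2^{-cl})\big)\le C\int_0^1\omega(\min(t,s))\frac{ds}s=C\widehat\omega(t).$$
Since $\omega\le\widehat\omega$, formula (2) proves Theorem 1. ∎

**Proof of the Addendum.** On $\mathbb T^n\times\mathbb R$, the plane $\Pi$ contains a unit vector $e$ tangent to $\mathbb T^n$. Take it as the vector $z=1$. Compactness was needed only in Lemma 4, which concerns the flow along $e$ alone, so the proof is unchanged.

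Formula (2) does not depend on $k$, which gives the $C^\infty$ case. If $\mu$ extends holomorphically to a tube $|\operatorname{Im}x|<r$ with $|\mu|<1$, then so does every $B_j$. Lemma 1 applies to all the functions $\mu(\cdot+iy)$ with the same exceptional sets. Hence $\sum B_j$ converges locally uniformly in the tube, and $\phi$ is analytic. ∎

**Remark 2.** Consider coefficients $\nu$ with $\|\nu\|_\infty\le\kappa$ and a fixed Hölder bound on $\mathbb C$. Lemma 3, with constant $\nu'$ and $K=2^{-j/2}$, gives $|B(\nu(2^j\,\cdot))|\le C2^{cj}$ as $j\to-\infty$. The argument following (3) then shows that $w=w^\nu$ is $C^1$ and
$$(1+\nu(z))\,w_z(z)=\big(w(z+1)-w(z)\big)\exp\sum_{j<0}B\big(\nu(z+2^j\,\cdot)\big).$$
Thus $|w_z(z)|$ is uniformly comparable with $|w(z+1)-w(z)|$. By Lemma 2, $w_z(z)$ depends continuously on $\nu$ under locally uniform convergence in this class.

## §3. Sharpness. Proof of Theorem 2

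We use coordinates $(z,y)\in\Pi\oplus\Pi^\perp$ and metrics $g=|dz+\mu\,d\bar z|^2+|dy|^2$. By $\chi$ we denote a smooth radial function, in any dimension, with $0\le\chi\le1$, equal to $1$ on the ball of radius $1/2$ and to $0$ outside the unit ball.

### 3.1. Local obstructions. Proof of statement 1)

Take two disjoint small flow boxes, each with coordinates centered at $0$. Fix a large $j_0$ and a small $\eta>0$, and put $\psi(y)=\chi(2^{j_0}y)$. Let $P(s)$ be the $k$-fold primitive of $\omega(|s|)$ based at $0$. In the first and second boxes, respectively, put
$$u=\eta z^kU(z)\psi(y),\qquad U(z)=\sum_{j\ge j_0}\omega(2^{-j})\chi(2^jz),$$
$$u=\eta P(y_1)\psi(y)\sum_{j\ge j_0}\chi(2^jz)\chi(2^jy_1).$$
Let $w=ze^u$ and $\mu=zu_{\bar z}/(1+zu_z)$ in the boxes, and let $\mu=0$ elsewhere.

We check that $\mu\in C^{k,\omega}$. In the first box,
$$U\le C\log(1/|z|),\qquad |D^iU|\le C|z|^{-i}\omega(|z|)\quad(i\ge1).$$
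Hence $|D^i(zu_z)|\le C\eta|z|^{-i}$ and $|D^i\mu|\le C|z|^{k-i}\omega(|z|)$ for $i\le k+1$. This suffices, because $\omega(t)/t$ is nonincreasing.

In the second box, $zu_z$ and $zu_{\bar z}$ are sums of terms $\eta G(2^jz,2^jy_1)P(y_1)\psi(y)$. Here $G$ is a fixed smooth function supported where its first argument has modulus in $[1/2,1]$. On the support of the $j$-th term, $|P^{(k-i)}|\le2^{-ji}\omega(2^{-j})$. So the terms have $C^{k,\omega}$ norm $O(\eta)$ and tend to $0$ in $C^k$. Their supports have bounded overlap, which proves the claim.

On each plaque, $w$ is quasiregular and equals $z$ near the boundary, so it is a homeomorphism. Extended by the identity, these maps solve the Beltrami equation on the universal covering of every leaf. By Remark 1, any uniformizing function satisfies
$$2\log|w_z(z,y)|=\log\phi(z,y)-\log\phi(z_0,y),$$
where $z_0$ is fixed near the boundary of the box. It therefore suffices to examine $\log|w_z|=\operatorname{Re}u+\log|1+zu_z|$.

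In the first box, at $z=t>0$ and $y=0$,
$$\partial_t^k\log|w_z|=\eta\,(k+1)!\,U(t)+O\big(\omega(t)+tU(t)^2\big).$$
If $\omega$ is not Dini, this is unbounded as $t\to0$, so $\phi\notin C^k$. If $\omega$ is Dini, then $U$ is bounded and $U(0)-U(t)\ge c\int_0^t\omega(s)\,ds/s$.

In the second box, at $z=0$ and $y=(t,0,\dots,0)$,
$$\partial_t^k\log|w_z|=\eta\,\omega(t)\log_2(1/t)+O(\omega(t)).$$
In the Dini case this tends to $0$ with $t$. The two boxes together show that $D^k\log|w_z|$ has modulus of continuity at least $c\widehat\omega(t)-C\omega(t)$. Since $\omega=o(\widehat\omega)$, statement 1) follows.

### 3.2. Obstructions at large scales. Proof of statements 2) and 3)

If the leaves are not planes, choose the conformal coordinate $z$ on $\Pi$ so that $z=1$ is a vector of $\mathbb Z^n$. Then $B_j=0$ for $j\ge0$ by (1). For a leafwise smooth metric, $\sum_{j<0}B_j$ converges uniformly by Remark 2. So (2) is a continuous uniformizing function.

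From now on the leaves are planes, that is, $\Pi\cap\mathbb Z^n=0$. For an integer $J\ge1$ choose $0<\sigma\le1/3$ such that $\operatorname{dist}(N,\Pi)\ge3\sigma$ whenever $N\in\mathbb Z^n$ and $0<|N|\le3\cdot2^{4J}$. The box $|z|\le2^{4J}$, $|y|\le\sigma$ then embeds in the torus. Define
$$h_J(z,y)=-\frac z{\bar z}\big(\chi(2^{-2J}z)-\chi(2^{-J}z)\big)\chi(y/\sigma)$$
in this box, and $h_J=0$ outside it. The function $h_J$ is smooth and has Lipschitz constant $O(1/\sigma)$. Its leafwise derivatives are bounded independently of $J$.

We take
$$\mu=\sum_{m\ge1}a_mh_{J_m},\qquad a_m\ge0,\quad \sum a_m\le\eta,$$
with $\eta$ small. The metric is leafwise smooth. Let $\mu_m$ be the partial sums, with $\mu_0=0$. Write $b_j(\mu)$ for the value $B_j(0)$ associated with $\mu$, and put
$$I_{m,j}=b_j(\mu_m)-b_j(\mu_{m-1}).$$

If $\log\phi$ is bounded on the leaf through $0$, the corresponding map $w$ is bi-Lipschitz. By (3), the sums of $\operatorname{Re}b_j(\mu)$ over intervals of integers are then bounded. We arrange that they are unbounded.

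Put $d_{m,j}=\min(|j-J_m|,|j-2J_m|)$. We claim that
$$I_{m,j}=a_m\Big(A_{m,j}+O\big(2^{-\gamma d_{m,j}}+2^{-\gamma J_m}\big)\Big),\tag7$$
where $\operatorname{Re}A_{m,j}\ge1$ for $J_m\le j\le2J_m$, and $A_{m,j}=0$ otherwise.

Write $J=J_m$. On the leaf through $0$, the function $h_J$ is the sum of $h_J(\cdot,0)$ and a function supported in discs of radius $2^{2J}$, one for each return to the box. The concentric discs of radius $2^{4J}$ are disjoint from each other and from $D_{2^{4J}}$. After any homothety centered at $0$, the spherical density varies by a bounded factor on each large disc. So the small discs have total spherical area $O(2^{-4J})$.

Outside a set of spherical area $O(4^{-d_{m,j}})$, the function $h_J(2^j\zeta,0)$ equals $-\zeta/\bar\zeta$ if $J\le j\le2J$, and equals $0$ otherwise.

Finally, the coefficient $t\zeta/\bar\zeta$ has the solution $\zeta|\zeta|^{2t/(1-t)}$. Hence $dB(0)[-\zeta/\bar\zeta]=2\log2>1$. For small $\eta$, it follows that $\operatorname{Re}dB(\nu)[-\zeta/\bar\zeta]\ge1$ whenever $\|\nu\|_\infty\le\eta$. Integrating $dB$ from $\mu_{m-1}$ to $\mu_m$ and using Lemma 2 proves (7).

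**Proof of statement 2).** Take $a_m=\eta2^{-m}$. Choose $J_m\ge\max(4^m,4J_{m-1})$ so large that $\sum_{j\ge J_m}|b_j(\mu_{m-1})|\le1$. This is possible by Lemma 1, since $\mu_{m-1}$ is smooth.

On our leaf, $\mu-\mu_m$ vanishes for $|z|\le2^{4J_m-1}$. By Lemma 2, $|b_j(\mu)-b_j(\mu_m)|\le C2^{-\gamma J_m}$ for $j\le2J_m$. Now (7) gives
$$\sum_{j=J_m}^{2J_m}\operatorname{Re}b_j(\mu)\ge a_mJ_m-C\to\infty .$$

**Proof of statement 3).** We can take $J_m=2^m$ and $\sigma_m=c'2^{-4sJ_m}$. Put
$$a_m=\eta\big(\omega(\sigma_m)-\omega(\sigma_{m+1})\big)$$
if the difference in parentheses is at least $4^{-m}$, and $a_m=0$ otherwise. Since $\omega$ is not Dini, $\sum2^m\omega(\sigma_m)=\infty$. Summation by parts gives $\sum a_mJ_m=\infty$; the discarded terms have a finite sum.

The modulus of continuity of $\mu$ is at most $C\sum a_m\min(1,t/\sigma_m)$. The terms with $\sigma_m\le t$ sum to at most $\omega(t)$. Among the remaining terms, consider the last nonzero one. It is at most $\omega(\sigma_m)t/\sigma_m\le\omega(t)$. The preceding terms sum to at most $\eta t/\sigma_{m-1}\le a_mt/\sigma_m$, because $\sigma_m/\sigma_{m-1}\le4^{-m}$. Thus $\mu\in C^{0,\omega}$.

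The functions $\mu_m$ and $\mu_{m-1}$ have Lipschitz constants at most $2^{CJ_m}$. By Lemma 1, there is a set $X_m$ of $O(J_m)$ integers with
$$\sum_{j\notin X_m}|I_{m,j}|\le2^{-J_m}.$$
Use (7) on $X_m\cup[J_m,2J_m]$ and this bound elsewhere. For every $q\ge0$ we get
$$\sum_{j=0}^q\operatorname{Re}I_{m,j}\ge a_m\,\#\big([0,q]\cap[J_m,2J_m]\big)-C\big(a_m+J_m2^{-\gamma J_m}\big).$$
The errors are summable in $m$. Hence
$$\sum_{j=0}^q\operatorname{Re}b_j(\mu)\ge\sum_{2J_m\le q}a_mJ_m-C\to\infty .$$
The assertion about almost every $\Pi$ follows from the Borel–Cantelli lemma. Theorem 2 is proved. ∎

## §4. Nonlinear foliations on $\mathbb T^3$. Proof of Theorem 3

### 4.1. Scheme of the proof

The projection to $\mathbb T^2=\mathbb C/\mathbb Z^2$ identifies the universal covering of each leaf with $\mathbb C$. As before, $g=\lambda|dz+\mu\,d\bar z|^2$ along the leaves, where $\mu$ is now Hölder with some exponent $\alpha\in(0,1]$. Constants in this section may depend on $F$ and $g$, but not on the leaf.

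**Lemma 5.** *If $\nu$ is the lift of $\mu$ to the universal covering of a leaf and $w=w^\nu$, then $\sup|w_z|\le C\inf|w_z|$.*

Lemma 5 is proved in Subsections 4.2 and 4.3. We first deduce statements 1) and 2), by the argument of Gottschalk and Hedlund (see [15]).

For $x\in\mathbb T^3$, let $w_x$ be the normalized solution on the covering of its leaf, with $x$ as origin. Put
$$f(x)=\frac{|\partial_zw_x(0)|}{\sup|\partial_zw_x|},\qquad f^*(x)=\frac{|\partial_zw_x(0)|}{\inf|\partial_zw_x|}.$$
By Remark 2, $f$ is upper semicontinuous and $f^*$ is lower semicontinuous. By Remark 1 and Lemma 5, the function $f^2/\lambda$ proves statement 1). The ratio $f^*/f$ is lower semicontinuous and constant on each leaf. If all leaves are dense, this ratio is constant, and then $f$ is continuous.

It remains to see that all leaves are dense when none is compact. The holonomy over $m\in\mathbb Z^2$ lifts to an increasing $C^2$ diffeomorphism $H_m$ of $\mathbb R$. These maps form an action of $\mathbb Z^2$ that commutes with integer translations. Their translation numbers are $a\cdot m$, for some $a\in\mathbb R^2$.

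If $a\notin\mathbb Q^2$, Denjoy's theorem [15] makes all leaves dense. If $a\in\mathbb Q^2$, suitable powers of the two generators, corrected by integer translations, have translation number zero. The orbit under the second of a fixed point of the first is monotone and bounded. It converges to a common fixed point, which gives a compact leaf. This proves statement 2).

### 4.2. Almost periods

Fix a leaf and a point $\theta\in\mathbb R$ representing one of its points over $0$. Put $\theta_u=H_u(\theta)$. For $z\in[0,1)^2$ and $u,u'\in\mathbb Z^2$,
$$|\nu(z+u)-\nu(z+u')|\le C\operatorname{dist}(\theta_u-\theta_{u'},\mathbb Z)^\alpha.\tag8$$

For $N=(m,p)\in\mathbb Z^2\times\mathbb Z$, put $H_N=H_m-p$ and $\rho(N)=a\cdot m-p$. Write $N\succeq N'$ if $H_N\theta\ge H_{N'}\theta$. By commutativity, the same inequality then holds at every $\theta_u$, and the relation is invariant under addition. Moreover, $\rho(N)>\rho(N')$ implies $N\succeq N'$.

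**Lemma 6.** *Let $N=(m,p)$ and $N'=(m',p')$ satisfy $-2N'\preceq N\preceq2N'$ and $0<|m'|\le R$. The mean of $|\nu(z+m)-\nu(z)|$ over any disc of radius $R$ is at most $C(\rho(N')+|m'|/R)^\alpha$.*

**Proof.** We telescope, as in the Denjoy–Koksma inequality. Put $H=H_{N'}$. The hypothesis implies $N'\succeq0$ and
$$\operatorname{dist}(\theta_{u+m}-\theta_u,\mathbb Z)\le H^2\theta_u-H^{-2}\theta_u .$$
Sum the right side over a progression $u,u+m',\dots,u+(I-1)m'$. The result is a sum of four differences $H^{I+l}\theta_u-H^l\theta_u$, each at most $I\rho(N')+1$.

The lattice points in a disc of radius $R+2$ split into $O(R|m'|)$ such progressions, each of length $O(R/|m'|)$. The total is therefore $O(R^2\rho(N')+R|m'|)$. Now apply (8) and Jensen's inequality. ∎

For $q\ge2$, let $k_q$ be the least integer $k\ge1$ such that $|ka-p|_\infty\le2^{-q}$ for some $p=p_q\in\mathbb Z^2$. Dirichlet's theorem gives $k_q\le4^q$. By minimality, $k_q$ and the coordinates of $p_q$ have no common divisor.

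Call $q$ a *switch* if $k_q\ne k_{q-1}$. In that case
$$1\le|k_qp_{q-1}-k_{q-1}p_q|_\infty\le3k_q2^{-q},$$
so $k_q\ge2^q/3$. Put $R_q=2^{10q}$.

**Lemma 7.** *Let $q$ be large and $R_q\le R\le R_{q+1}$. There is a unit vector $v$, depending only on $k_q$ and the leaf, with the following property. Every point of the line $\mathbb Rv$ is within $CR^{1/5}$ of some $m\in\mathbb Z^2$ such that*
$$\text{the mean of }|\nu(z+m)-\nu(z)|\text{ over every disc of radius}\ge R\text{ is at most }CR^{-\alpha/10}.\tag9$$
*If $q$ is a switch and $R=R_q$, the same holds for every point of the plane.*

**Proof.** Write $k=k_q\le R^{1/5}$ and $p=p_q$. Put $N(m)=(km,\,p\cdot m)$, so that $\rho(N(m))=(ka-p)\cdot m$.

The set of $m$ with $H_{N(m)}\theta<\theta$ is closed under addition and omits $0$. Its convex hull also omits $0$, since a vanishing convex combination of integer vectors can be taken rational. Hence there is a linear form $\ell$ of norm one such that $\ell(m)>0$ implies $N(m)\succeq0$. Take $v\in\ker\ell$.

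Choose a coordinate unit vector $m'$, with either sign, such that $\ell(m')\ge1/\sqrt2$. If $|\ell(m)|\le1$, then $-2N(m')\preceq N(m)\preceq2N(m')$. Since $\rho(N(m'))\le2^{-q}\le2R^{-1/10}$, Lemma 6 gives (9) for $km$. These points $km$ come within $k$ of every point of $\mathbb Rv$.

Now let $q$ be a switch, and put $\varepsilon=5\cdot2^{-q}$. As $u$ runs over $\{0,\dots,k-1\}^2$, the numbers $p\cdot u/k$ take all values in $k^{-1}\mathbb Z$ modulo $1$. They differ from $a\cdot u$ by at most $2^{1-q}$. Thus the numbers $a\cdot u$ come within $\varepsilon$ of every point of $\mathbb R/\mathbb Z$.

Consequently there is $N'=(m',p')$ with $0<|m'|\le2k$ and $\varepsilon\le\rho(N')\le3\varepsilon$. Also, within $2k$ of any lattice point there is an $m$ such that $|\rho(m,p'')|\le\varepsilon$ for some integer $p''$. Lemma 6 applies to $(m,p'')$ and $N'$. ∎

### 4.3. Changing direction. Proof of Lemma 5

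Consider the normalized maps
$$W_{z,R}(\zeta)=\frac{w(z+R\zeta)-w(z)}{w(z+R)-w(z)} .$$

**Step 1: one direction at every scale.** Let $R$ and $v$ be as in Lemma 7, and put $K=R^{\alpha/100}$. Choose $m$ satisfying (9) within $CR^{1/5}$ of $Rv/(2K)$, and put $\tau=m/R$. For large $R$ we have $K^{-2}\le|\tau|\le K^{-1}$ and $|v-\tau/|\tau||\le1/K$.

The coefficient $\tilde\nu=\nu(z+R\,\cdot)$ satisfies
$$\iint_{D_{2K}}|\tilde\nu(\zeta+\tau)-\tilde\nu(\zeta)|\,dA\le CK^{-8}.$$
Let $\nu'$ be its $\tau$-periodic extension from the strip $0\le\operatorname{Re}(\zeta/\tau)<1$. Telescoping on each of the $O(K^3)$ strips that meet $D_K$ gives $\iint_{D_K}|\tilde\nu-\nu'|\,dA\le CK^{-5}$. By Chebyshev's inequality, Lemma 3 applies with $\delta=1/K$. Thus, for all $z$,
$$W_{z,R}(sv)=sW_{z,R}(v)+O(R^{-c}),\qquad -3\le s\le3.\tag{10}$$
If $R=R_q$ with $q$ a switch, (10) holds for every unit vector $v$.

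**Step 2: all directions at a switch.** Let $q$ be a large switch, $R=R_q$ and $W=W_{z,R}$. Applying (10) at the base point $z+R\zeta$ gives
$$W(\zeta+h)+W(\zeta-h)-2W(\zeta)=O(R^{-c}),\qquad |\zeta|,|h|\le2 .$$
Together with (10) at $z$, this yields $W(s+it)=s+tW(i)+O(R^{-c})$ on $D_2$.

Choose $m$ satisfying (9) within $CR^{1/5}$ of $z$. Hölder continuity gives $W_{z,R}(i)=W_{m,R}(i)+O(R^{-c})$. Lemma 2 and (9) give $W_{m,R}(i)=W_{0,R}(i)+O(R^{-c})$. Put $T_q=W_{0,R_q}(i)$ and $\Lambda_q(s+it)=s+tT_q$. We have shown that
$$W_{z,R_q}=\Lambda_q+O(R_q^{-c})\quad\text{on }D_2,\ \text{for all }z.\tag{11}$$
By compactness of the normalized maps, $T_q$ stays in a compact subset of the upper half-plane for large $q$.

**Step 3: comparison of switches.** We claim that for large switches $q<q'$,
$$T_{q'}=T_q+O(R_q^{-c}).\tag{12}$$
We use piecewise affine interpolation, as in [14]. Cut the squares of the grid $R_q\mathbb Z^2$ into triangles. Let $\tilde w$ be affine on each triangle and equal to $w$ at the vertices.

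By (11), $\tilde w$ preserves orientation on each triangle, and its Beltrami coefficient is within $O(R_q^{-c})$ of that of $\Lambda_q$. So $\tilde w$ is quasiregular, and is therefore an entire function composed with a quasiconformal homeomorphism [10]. Equicontinuity of the normalized maps gives $\tilde w(z)/w(z)\to1$ as $z\to\infty$. The entire function is thus a polynomial of degree one, and $\tilde w$ is quasiconformal.

By Lemma 2, the normalized map $\tilde w(R_{q'}\zeta)/\tilde w(R_{q'})$ is within $O(R_q^{-c})$ of $\Lambda_q$ at $\zeta=i$. Since $R_{q'}$ and $iR_{q'}$ are vertices, this proves (12).

**Step 4: summation.** Fix $z$. For dyadic $R$ and unit $v$, put
$$G(R,v)=\log\frac{|w(z+Rv)-w(z)|}R .$$
The difference $G(R,v)-G(R,1)=\log|W_{z,R}(v)|$ is uniformly bounded. For the vector $v$ of Lemma 7, (10) gives $G(2R,v)-G(R,v)=O(R^{-c})$.

Hence $G(R,1)$ varies by $O(1)$ on any range of large scales on which $k_q$ is constant. If $q<q'$ are consecutive large switches and $v$ corresponds to $k_q$, then (11) and (12) give the better estimate
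$$G(R_{q'},1)-G(R_q,1)=\log|\Lambda_q(v)|-\log|\Lambda_{q'}(v)|+O(R_q^{-c})=O(R_q^{-c}).$$
These errors are summable in $q$. Each of the finitely many initial scales contributes $O(1)$. Thus $|G(R,1)-G(1,1)|\le C$ for all dyadic $R\ge1$, uniformly in $z$.

Relation (4) holds for every quasiconformal map. Letting $R\to\infty$, we conclude that $|w(z+1)-w(z)|$ is uniformly comparable with $|w(1)-w(0)|$. Remark 2 now proves Lemma 5. ∎

### 4.4. Compact leaves. Proof of statement 3)

Let $h_1,h_2$ be smooth nonnegative functions on $S^1=\mathbb R/\mathbb Z$, positive exactly on $(0,\frac12)$ and on $(\frac12,1)$, respectively. The vector fields $\partial_{x_1}+h_1(\theta)\partial_\theta$ and $\partial_{x_2}+h_2(\theta)\partial_\theta$ commute. They span a foliation whose compact leaves are $\theta=0$ and $\theta=\frac12$. Every other leaf is a cylinder that accumulates on both of them. Take
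$$g=dx_1^2+b(\theta)^2dx_2^2+d\theta^2,\qquad b(\theta)=2+\cos2\pi\theta .$$

Suppose that $\phi$ is a continuous uniformizing function. The metric $g$ is flat on the two tori, so $\phi$ takes constant values $\phi_0$ and $\phi_{1/2}$ on them.

On a leaf in $0<\theta<\frac12$, the coordinate $\theta$ depends only on $x_1$, and $g/b^2$ is flat and complete. So $\phi b^2$ is constant on this leaf, which gives $9\phi_0=\phi_{1/2}$.

On a leaf in $\frac12<\theta<1$, the coordinate $\theta$ depends only on $x_2$, and $g$ itself is flat and complete. This gives $\phi_0=\phi_{1/2}$, a contradiction. Theorem 3 is proved. ∎
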